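\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{MDS codes with hulls of every dimension\\ and binary quadratic residue codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hull of a linear code is its intersection with its dual. LCD codes have the smallest possible hull and self-dual codes have the largest. Over a field of odd order $q>3$, LCD MDS codes are known for all lengths up to $q+1$. Self-dual MDS codes have been obtained for lengths $O(\sqrt q)$ and for lengths of special forms. We prove that for large $q\equiv1\pmod 8$ there are generalized Reed-Solomon codes of every length $n\leq(3/4-\varepsilon)q$, every dimension $k\leq n/2$ and every hull dimension $h\leq k$. In particular, every even length in this range is the length of a self-dual MDS code. The main step is a local limit theorem for weights in the binary quadratic residue code. We also obtain ranges of parameters for the other odd $q$, and we determine exactly when a hull dimension greater than $(q-\sqrt q)/2$ occurs for $n\leq q$.
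\end{abstract}

\section{Introduction}
The {\it hull} of a linear code $\mathcal{C}$ is $\mathcal{C}\cap\mathcal{C}^\perp$. Codes with zero hull are the {\it LCD codes} of Massey \cite{Massey}. Jin \cite{Jin} found LCD codes among the generalized Reed-Solomon (GRS) codes. Chen and Liu \cite[Theorem 1.1]{CL} obtained five further families over $\F_q$ for odd $q>3$. Carlet {\it et al.} \cite{CMTQ,CMTQP} then showed that for $q>3$ any linear code can be made LCD by rescaling its coordinates, which settles all lengths $n\leq q+1$. Later work, motivated by entanglement-assisted quantum codes, asks for MDS codes whose hull has a prescribed dimension $h$; see \cite{LCC,FFLZ}. Rescaling can always lower $h$ \cite{HChen}, so the difficulty lies in making $h$ large. The extreme case $h=n/2$ is the existence problem for self-dual MDS codes.

Grassl and Gulliver \cite{GG} solved that problem for even $q$. For odd $q$, there is a criterion for self-duality of GRS codes in terms of quadratic characters \cite{JX,ZF}. When $q$ is a square, constructions from cosets of subgroups meet the criterion for a large proportion of the lengths \cite{WLZ,Meng}. For general odd $q$, Sikora \cite{Sikora} recently obtained all admissible lengths up to $(1/2-o(1))\sqrt q$. Here $n$ is {\it admissible} if it is even, and divisible by $4$ when $q\equiv3\pmod4$; no self-dual code has any other length. Self-orthogonal MDS codes of length $q+1$ and of other special lengths are studied in \cite{Liu,Genkin}.

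In this paper we obtain every hull dimension on whole intervals of lengths of size proportional to $q$. A code and its dual have the same hull, so we only consider $k\leq n/2$. Extended GRS codes are counted as GRS codes. The next theorem collects our results.

\begin{Theorem}\label{main}
There are an absolute constant $C$ and, for each $\varepsilon>0$, a number $q_0$ with the following property. Let $q>3$ be an odd prime power, and let $n\leq q+1$, $1\leq k\leq n/2$ and $0\leq h\leq k$. Each of the conditions below guarantees a $q$-ary $[n,k]$ GRS code whose hull has dimension exactly $h$.
\begin{itemize}
\item[$(1)$](see Theorem \ref{exact}) $q\equiv1\pmod8$, $q\geq q_0$ and $n\leq(3/4-\varepsilon)q$.
\item[$(2)$](see Theorem \ref{exact}) $q\equiv5\pmod8$, $q\geq q_0$ and $n\leq0.26q$.
\item[$(3)$](see Theorem \ref{exact}) $q\equiv7\pmod8$, $q\geq q_0$, $(1/4+\varepsilon)q\leq n\leq(3/4-\varepsilon)q$ and $4\lceil n/4\rceil\leq2(n-h)$.
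\item[$(4)$](see Theorem \ref{cube}) $n\leq q/2$ and $h\leq n/2-Cn^{1/3}$.
\item[$(5)$](see Lemma \ref{hull} and Theorem \ref{long}) $h=0$, or $n\leq q$ and $h\leq n-(q+1)/2$.
\end{itemize}
If $n\leq q$ and $h>(q-\sqrt q)/2$, then condition $(5)$ is also necessary.
\end{Theorem}

Some comments are in order. Parts (1) and (2) put no restriction on $k$ or $h$. Parts (1)--(3) give self-dual MDS codes of all admissible lengths in the stated intervals. They apply to prime fields, where the range in \cite{Sikora} has order $\sqrt q$. Part (1) also applies to all large odd squares, although the constructions in \cite{WLZ,Meng} reach some lengths beyond $3q/4$. The last inequality in (3) excludes just two cases: $n=2h\equiv2\pmod4$, where no code exists, and $n=2h+1\equiv1\pmod4$, which we leave open. The sufficiency of (5) is essentially known \cite{CMTQ,Liu} and contains \cite[Theorem 1.1]{CL}; the new point there is the converse.

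One might hope that, apart from inadmissible self-dual lengths, every triple $(n,k,h)$ with $n\leq q$ is realized by a GRS code. The converse of (5) disproves this: for $n$ near $q-\sqrt q/2$, the largest hull dimension falls short of $n/2$ by about $\sqrt q/4$. We do not determine the full answer. In particular, for $q\equiv3\pmod8$ our only new construction is (4), and we have not computed $q_0$.

Section \ref{prelim} recalls what is needed about GRS codes, quadratic residue codes and sharp thresholds. Theorem \ref{main} is proved in Section \ref{constructions}.

\section{Preliminaries}\label{prelim}
Throughout, $q>3$ is odd, $N=q+1$, and $\chi$ is the quadratic character of $\F_q$. Unless otherwise stated, asymptotic notation refers to $q\to\infty$. Standard facts on codes and Krawtchouk polynomials can be found in \cite{MS}.

Let $V=\F_q\cup\{\infty\}$. We represent $a\in\F_q$ by the vector $(a,1)$ and $\infty$ by $(1,0)$, and write $[a,b]$ for the determinant of two such vectors. Thus $[a,b]=a-b$ for $a,b\in\F_q$, and $\prod_{b\neq a}[a,b]=1$ for every $a\in V$. A {\it form} is a homogeneous polynomial in $\F_q[X,Y]$; it is evaluated at the chosen representatives. For an $n$-set $A\subseteq V$ and $\mathbf v\in(\F_q^*)^A$, put
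$$
GRS_k(A,\mathbf v)=\big\{(v_af(a))_{a\in A}\,\big|\,f\text{ is a form of degree }k-1\big\}.
$$
This is an $[n,k]$ MDS code. Let $u_a=\prod_{b\in A\setminus\{a\}}[a,b]^{-1}$. By Lagrange interpolation, the dual of $GRS_k(A,\mathbf1)$ is $GRS_{n-k}(A,\mathbf u)$. Hence, as in \cite[Lemmas 3.1 and 3.2]{CL}, the word given by $f$ lies in the hull if and only if some form $g$ of degree $n-k-1$ satisfies
\begin{equation}\label{criterion}
v_a^2f(a)=u_ag(a)\qquad\text{for all }a\in A.
\end{equation}

We use two versions of Weil's bound (see \cite{LN}). A squarefree polynomial $P$ of degree $d\geq1$ satisfies $|\sum_{a\in\F_q}\chi(P(a))|\leq(d-1)\sqrt q$. A squarefree form $F$ of even degree $d\geq2$ defines a curve of genus $(d-2)/2$, so
\begin{equation}\label{weil}
\Big|\sum_{a\in V}\chi(F(a))\Big|\leq(d-2)\sqrt q.
\end{equation}

Subsets of $V$ are identified with vectors in $\F_2^V$, and $|x|$ is the weight of $x$. Define a binary matrix $M$ by $M_{aa}=0$ and $(-1)^{M_{ab}}=\chi([a,b])$ for $a\neq b$. Then
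$$
(-1)^{(Mx)_a}=\chi\Big(\prod_{b\in x\setminus\{a\}}[a,b]\Big).
$$
Call $x$ {\it good} if $|x|$ is even and $Mx$ is constant on $x$. Good sets are the evaluation sets of self-dual GRS codes \cite{JX,ZF,Sikora}.

Let $g\in GL_2(\F_q)$, and let $\delta=0$ or $1$ according as $\det g$ is a square or not. Since $g$ maps representatives to multiples of representatives, there are $\tau_a\in\F_2$ with $M_{g(a)g(b)}=M_{ab}+\delta+\tau_a+\tau_b$ for $a\neq b$. Summing over $b\in x\setminus\{a\}$ gives
\begin{equation}\label{equiv}
g^{-1}Mgx\equiv Mx+\delta x\pmod{\mathbf1}\qquad\text{for even }|x|.
\end{equation}
Recall that $PSL_2(\F_q)$ is doubly transitive on $V$.

For $q\equiv\pm1\pmod8$, let
$$
\Q=\big\{x\in\F_2^V\,\big|\,|x|\text{ is even and }Mx\text{ is constant on }V\big\}.
$$
This is an extended (generalized) binary quadratic residue code; descriptions of this kind go back to Helleseth \cite{Hel}, see also \cite{GL}. Our starting point is that {\it every word of $\Q$ is a good set}. Put $\Delta=2$ if $q\equiv1\pmod8$ and $\Delta=4$ if $q\equiv7\pmod8$. The following facts are classical, and we verify them in the present notation.

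\begin{lem}\label{qr}
The code $\Q$ has dimension $N/2$ and is invariant under $PSL_2(\F_q)$. Its weights are multiples of $\Delta$, and the nonzero words of $\Q^\perp$ have weight greater than $\sqrt q$. If $\Delta=2$, then $\Q\cap\Q^\perp=\{\mathbf0,\mathbf1\}$.
\end{lem}
\begin{proof}
Invariance follows from (\ref{equiv}). The Paley matrix $S=(\chi([a,b]))$ satisfies $S^2=\chi(-1)qI\equiv I\pmod8$. Modulo $8$, its column sums are $1$ and its row sums are $q$. Over the integers $2M+I=\mathbf J-S$, where $\mathbf J$ is the all-one matrix. Thus $(2M+I)^2\equiv I\pmod8$, that is, $M^2=M$ over $\F_2$. The row and column sums also show that $M\mathbf1=\mathbf0$ and that $M$ preserves even weight. So $M$ induces an idempotent on the space of even vectors modulo $\mathbf1$. By (\ref{equiv}) with $\delta=1$, this idempotent is conjugate to $M+I$. Its kernel $\Q/\langle\mathbf1\rangle$ therefore has dimension $(N-2)/2$.

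If $q\equiv3\pmod4$, then $x^TMx\equiv\binom{|x|}2\pmod 2$, so good sets have size divisible by $4$. A word $\xi\in\Q^\perp$ is orthogonal to $\mathbf1$ and to $(M+I)y$ for all even $y$. Hence $|\xi|$ is even and $(M^T+I)\xi$ is constant. In particular $\chi(\prod_{a\in\xi}[a,b])$ is constant for $b\notin\xi$. For $\xi\neq\mathbf0$, (\ref{weil}) gives $N-|\xi|\leq(|\xi|-2)\sqrt q$, or $|\xi|\geq\sqrt q+1$. Finally, if $\Delta=2$ then $M^T=M$, and a word of $\Q\cap\Q^\perp$ must be constant.
\end{proof}

The last tool is the sharp threshold argument of Friedgut and Kalai \cite{FK}.

\begin{lem}\label{threshold}
Let $\omega_a$ $(a\in\F_q)$ be independent and take the values $0,1,2$ with probabilities $\pi_0+t,\pi_1,\pi_2-t$. Let $P(t)$ be the probability of an event that is invariant under translations of $\F_q$ and is preserved when a coordinate is decreased. Fix the $\pi_i$, a number $\delta>0$, and $-\pi_0<t<t'<\pi_2$. If $P(t)\geq\delta$, then $P(t')=1-o(1)$.
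\end{lem}
\begin{proof}
The influence of a coordinate is the probability that the other coordinates do not decide the event. By \cite{BKKKL}, an event of probability $P$ in a product of $q$ copies of a probability space has a coordinate of influence at least $cP(1-P)(\log q)/q$, where $c>0$ is absolute. Here all influences are equal, and by monotonicity their sum is $P'(t)$. So $\log(P/(1-P))$ has derivative at least $c\log q$.
\end{proof}

\section{Constructions of MDS codes with prescribed hulls}\label{constructions}
The first lemma reduces our problem to finding good sets of a given size. Its rescaling step is taken from \cite{CMTQP,HChen}.

\begin{lem}\label{hull}
Let $1\leq k\leq n/2$, $0\leq h\leq k$ and $n\leq q+1$. An $[n,k]$ GRS code with hull dimension $h$ exists in each of the following cases.
\begin{itemize}
\item[(a)] $h=0$.
\item[(b)] There are an $n$-set $A$ and forms $f_0,g_0$ of degrees $k-h$ and $n-k-h$ with $\chi(u_af_0(a)g_0(a))=1$ for all $a\in A$.
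\item[(c)] $n\leq q$, and there is a good set of size $n'$ with $n\leq n'\leq2(n-h)$.
\end{itemize}
\end{lem}
\begin{proof}
Take a GRS code with generator matrix $(I\mid P)$ and multiply its first $k$ coordinates by $t_1,\dots,t_k\in\F_q^*$. The hull dimension is the nullity of $\mathrm{diag}(t_i^2)+PP^T$. There are at least two nonzero squares, so the $t_i$ can be chosen successively to make all leading principal minors nonzero. This proves (a). Changing one $t_i$ changes the nullity by at most one. Thus every value below the original hull dimension also occurs.

For (b), let $v_a^2=u_ag_0(a)/f_0(a)$. The pair $(tf_0,tg_0)$ satisfies (\ref{criterion}) for each form $t$ of degree $h-1$. The hull has dimension at least $h$, which suffices.

For (c), let $A$ be an $n$-subset of the good set $A'$, and pick $b_0\in V\setminus A$. For a suitable $\gamma\in\F_q^*$, the form
$$
\lambda=\gamma\,[\,\cdot\,,b_0]^{2(n-h)-n'}\prod_{b\in A'\setminus A}[\,\cdot\,,b]
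$$
satisfies $\chi(u_a\lambda(a))=1$ on $A$. It has degree $n-2h$ and splits into linear factors, so it can be written as $f_0g_0$ as required in (b).
\end{proof}

We now study the weights of $\Q$. In the next three statements $q\equiv\pm1\pmod8$. The first is a case of the theorem of Kudekar {\it et al.} \cite{Kud} that doubly transitive codes achieve capacity on the erasure channel.

\begin{lem}\label{capacity}
Fix $0<p<1/2$, and let $B$ contain each point of $V$ independently with probability $p$. For each $a\in V$, with probability $1-o(1)$ some word of $\Q$ is $1$ at $a$ and $0$ on $B\setminus\{a\}$.
\end{lem}
\begin{proof}
By transitivity we may take $a=\infty$. Suppose the failure probability is at least $\delta>0$ for infinitely many $q$. By Lemma \ref{threshold} with $\pi_1=0$ and $B=\{\omega=0\}$, it then tends to $1$ at any fixed density $p'\in(p,1/2)$. At that density the coordinates in $B$ determine, on average, all but $o(N)$ coordinates of $\Q$. This gives $\dim\Q\leq p'N+o(N)$, a contradiction.
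\end{proof}

We shall apply the Cauchy-Schwarz inequality in the manner of the generalized von Neumann theorem for Gowers norms (see \cite{GT}). Let $W$ be a coset of a binary code $W_0$, and let $W_1,\dots,W_K$ be subspaces of $W_0$. For $g:W\to\mathbb C$ put $\partial_zg(c)=g(c+z)\overline{g(c)}$. For independent uniform $c\in W$ and $z_t\in W_t$, we have $|\E g|^2\leq\E_c|\E_{z_1}g(c+z_1)|^2=\E\,\partial_{z_1}g(c)$. Iterating gives
\begin{equation}\label{cs}
|\E g|^{2^K}\leq\E\,\partial_{z_1}\cdots\partial_{z_K}g(c).
\end{equation}
For $g(c)=e^{i\theta|c|}$, induction on $K$ shows that
\begin{equation}\label{derivative}
\partial_{z_1}\cdots\partial_{z_K}g(c)=\exp\Big(i\theta(-2)^{K-1}\sum_{a\in z_1\cap\cdots\cap z_K}(-1)^{c_a}\Big).
\end{equation}

\begin{lem}\label{residues}
Let $R\geq4$ be a fixed power of $2$. For large $q$, every multiple of $\Delta$ is congruent modulo $R$ to the weight of a word of $\Q$.
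\end{lem}
\begin{proof}
By Fourier inversion modulo $R$, it is enough to prove $\E_{c\in\Q}e^{i\theta|c|}=o(1)$ for $\theta=2\pi b/2^j$, where $b$ is odd and $\Delta<2^j\leq R$. Take $K=j$ and all $W_t=\Q$ in (\ref{cs}) and (\ref{derivative}). Then
$$
\big|\E e^{i\theta|c|}\big|^{2^j}\leq\E(-1)^{|z_1\cap\cdots\cap z_j|}=\E\,2^{-\rho(Y)},
$$
where $Y=z_3\cap\cdots\cap z_j$ and $\rho(Y)$ is the rank of the inner product on the punctured code $\Q|_Y$. If $j=2$, then $\Delta=2$, $Y=V$, and $\rho(Y)=N/2-1$ by Lemma \ref{qr}.

Let $j\geq3$. The coordinates of a random word of $\Q$ are uniform and pairwise independent. So with probability $1-o(1)$ the density $\eta=|Y|/N$ lies in $[2^{1-j},0.6]$. We show that $\rho(Y)\to\infty$ for all such $Y$.

Put $\kappa(Y)=2\dim\Q|_Y-|Y|$. The radical of $\Q|_Y$ lies in its dual, so $\rho(Y)\geq\kappa(Y)$. The function $\kappa$ is submodular and invariant under $PSL_2(\F_q)$. It is nonnegative, because a random translate of an information set contains on average half of any given set. Hence $\kappa(Y'\cap gY)\leq\kappa(Y')+\kappa(Y)$ for all $Y'$ and all $g\in PSL_2(\F_q)$. By double transitivity, $|Y'\cap gY|$ has mean $\eta|Y'|$ and variance at most $|Y'|$ for random $g$. If $|Y'|>\sqrt q$, we can therefore choose $g$ with
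$$
\tfrac\eta2|Y'|\leq|Y'\cap gY|\leq\tfrac34|Y'|.
$$
Thus some intersection $Y''$ of $O(\log q)$ translates of $Y$ has size between $\eta\sqrt q/2$ and $\sqrt q$. It supports no nonzero word of $\Q^\perp$, so $\kappa(Y'')=|Y''|$. It follows that $\kappa(Y)$ is at least a positive constant times $\sqrt q/\log q$.
\end{proof}

\begin{Theorem}\label{weights}
Fix $0<\varepsilon<1/4$ and let $q\equiv\pm1\pmod8$ be large. Every multiple $n$ of $\Delta$ with $(1/4+\varepsilon)N\leq n\leq(3/4-\varepsilon)N$ is the weight of a word of $\Q$.
\end{Theorem}
\begin{proof}
We prescribe almost half of the coordinates so that the mean weight is close to $n$, and prove a local limit theorem for the remaining ones. Put $K=\lceil4/\varepsilon\rceil$, $R=2^{K-1}$ and $d=\lfloor\log q\rfloor$. Constants may depend on $\varepsilon$.

Step 1: a partition of $V$. Assign the points of $V$ independently to classes $F',J',B'_1,\dots,B'_K$. The first two classes have probabilities $1/2-\varepsilon$ and $\varepsilon/4$, and the others share the rest equally. Each $F'\cup J'\cup B'_t$ has density at most $1/2-\varepsilon/2$. Call $a$ {\it free} if, for every $t$, some word $c^{a,t}\in\Q$ is $1$ at $a$ and $0$ on $(F'\cup J'\cup B'_t)\setminus\{a\}$. By Lemma \ref{capacity}, the expected number of points that are not free is $o(N)$. Fix an outcome in which the sets $F''$ and $J$ of free points of $F'$ and $J'$ satisfy
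$$
|F''|\geq(1/2-3\varepsilon/2)N,\qquad|J|\geq\varepsilon N/5.
$$

The words $c^{a,1}$ show that $\Q|_{F''}=\F_2^{F''}$. So a word of $\Q^\perp$ is determined by its coordinates outside $F''$, and at most $(N+1)^d$ such words have $d$ or fewer ones there. Obtain $F$ from $F''$ by deleting each point independently with probability $\varepsilon/2$. By Lemma \ref{qr}, a nonzero word of this kind has $d$ or fewer of its points deleted with probability at most $(N+1)^d(1-\varepsilon/2)^{\sqrt q-2d}$. By the union bound, we can choose $F$ so that $|F|\geq(1/2-2\varepsilon)N$ and
\begin{equation}\label{dwise}
\text{every nonzero word of $\Q^\perp$ has more than $d$ ones outside $F$.}
\end{equation}

Add the discarded points of $F'\cup J'$ to $B'_1$. This gives a partition $V=F\cup J\cup B_1\cup\cdots\cup B_K$. Let $W_0$ be the subcode of $\Q$ vanishing on $F$, and let $W_t$ be the span of the $c^{a,t}$ with $a\in J$. Then $W_t\subseteq W_0$, the words of $W_t$ vanish on $B_t$, and restriction maps $W_t$ bijectively onto $\F_2^J$.

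Step 2: the choice of a coset. Let $L=N-|F|$, so that $N/2\leq L\leq(1/2+2\varepsilon)N$. Then $0\leq n-L/2\leq|F|$, and there is $y_0\in\F_2^F$ of weight $\lfloor n-L/2\rfloor$.

By Lucas' theorem, the binary digits of $|c|$ are the elementary symmetric polynomials of degrees $1,2,4,\dots$ in $c$ over $\F_2$. So the indicator of the condition $|c|\equiv n\pmod R$ is a polynomial $P$ of degree less than $R$. It is not identically zero on $\Q$, by Lemma \ref{residues}. Choose affine coordinates on $\Q$ that include those of $c|_F+y_0$, and write $P$ as a multilinear polynomial in them. Take a monomial of least degree in $P$, set its variables to $1$ and set all others to $0$. At this point $P=1$, and its restriction $y$ to $F$ differs from $y_0$ in fewer than $R$ places.

From now on $c$ is uniform in the coset $W=\{c\in\Q\mid c|_F=y\}$. The minimum distance of Reed-Muller codes gives
\begin{equation}\label{density}
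\beta:=\Pr\big(|c|\equiv n\ (\mathrm{mod}\ R)\big)\geq2^{-R}.
\end{equation}
Moreover,
\begin{equation}\label{normalized}
|c|-n=\tfrac12\sqrt L\,X(c)+O(1),\qquad\text{where}\quad X(c)=-L^{-1/2}\sum_{a\notin F}(-1)^{c_a}.
\end{equation}

Step 3: decay of the characteristic function. Apply (\ref{cs}) and (\ref{derivative}) with the spaces $W_t$ of Step 1. The set $z_1\cap\cdots\cap z_K$ lies in $J$, and contains each point of $J$ independently with probability $2^{-K}$. Also $c|_J$ is uniform. Therefore
\begin{equation}\label{decay}
\big|\E e^{i\theta|c|}\big|^{2^K}\leq\big(1-2^{-K}(1-\cos R\theta)\big)^{|J|}.
\end{equation}
Define
$$
\Phi(\theta)=\E\big[1_{|c|\equiv n\ (\mathrm{mod}\ R)}\,e^{i\theta(|c|-n)}\big]=\frac1R\sum_{b=0}^{R-1}\E\,e^{i(\theta+2\pi b/R)(|c|-n)}.
$$
The right side of (\ref{decay}) has period $2\pi/R$. Hence $|\Phi(\theta)|\leq e^{-\gamma L\theta^2}$ for $|\theta|\leq\pi/R$, with a constant $\gamma>0$.

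Step 4: the local limit. We claim that for fixed real $u$ and each integer $b$, the function
$$
g(c)=e^{2\pi ib|c|/R}\big(e^{iuX(c)}-e^{-u^2/2}\big)
$$
has mean $o(1)$. This time use (\ref{cs}) with $z_1,\dots,z_K$ all uniform in $W_0$. By (\ref{derivative}), the $K$-fold derivative of the first factor is $1$. What remains is the product, over $I\subseteq\{1,\dots,K\}$, of the numbers $e^{\pm iuX(c_I)}-e^{-u^2/2}$, where $c_I=c+\sum_{t\in I}z_t$.

By (\ref{dwise}), the vectors $(c_a,z_{1,a},\dots,z_{K,a})$ with $a\notin F$ are uniform in $\F_2^{K+1}$, and any $d$ of them are independent. For each $a$, the $2^K$ signs $(-1)^{(c_I)_a}$ have mean zero and are uncorrelated. Since $d\to\infty$, each fixed joint moment of the $X(c_I)$ is eventually the same as for fully independent summands. By the method of moments, the $X(c_I)$ converge jointly to independent standard normal variables. The expectation of the product thus tends to $0$, and the claim follows.

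The claim and (\ref{normalized}) give $\Phi(2u/\sqrt L)=\beta e^{-u^2/2}+o(1)$ for fixed $u$. By Step 3 and dominated convergence,
$$
\Pr(|c|=n)=\frac R{2\pi}\int_{-\pi/R}^{\pi/R}\Phi(\theta)\,d\theta=\frac R{\pi\sqrt L}\big(\beta\sqrt{2\pi}+o(1)\big).
$$
All estimates are uniform in $n$. By (\ref{density}), this probability is positive for large $q$.
\end{proof}

Theorem \ref{weights} does not reach lengths below $N/4$. For these we count good sets directly. In the next three statements $q\equiv1\pmod4$, so $M$ is symmetric. Put
$$
\D=\big\{(x,x')\in\F_2^V\times\F_2^V\,\big|\,|x|\text{ is even and }x'+Mx\text{ is constant}\big\}.
$$
By (\ref{equiv}), $\D$ is invariant under $PSL_2(\F_q)$. For $\omega\in\{0,1,2\}^V$, let $\D(\omega)$ be the subspace on which $x_a=0$ whenever $\omega_a=1$, and $x_a=x'_a=0$ whenever $\omega_a=2$.

\begin{lem}\label{rank}
If the $\omega_a$ independently take the values $0,1,2$ with probabilities $\mu,1-2\mu,\mu$, then $\E\dim\D(\omega)=o(N)$, uniformly for $0\leq\mu\leq1/2$.
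\end{lem}
\begin{proof}
Changing one $\omega_a$ changes the dimension by at most $2$. So it suffices to treat a fixed $\mu>0$. Let $d(t)=N^{-1}\E\dim\D(\omega)$ for the probabilities $\mu+t,1-2\mu,\mu-t$. With $Y=\{\omega=0\}$ and $Z=\{\omega=2\}$, we have
$$
\dim\D(\omega)=|Y|-\mathrm{rank}\,M[Z,Y]+O(1).
$$
Replacing $t$ by $-t$ exchanges the roles of $Y$ and $Z$, and $M$ is symmetric. Thus
\begin{equation}\label{duality}
d(t)-d(-t)=2t+o(1).
\end{equation}
Reset $\omega_\infty$ to $0$, and let $U\subseteq\F_2^2$ be the set of values of $(x_\infty,x'_\infty)$ on the resulting space. By transitivity, $d'(t)=\E\dim U$. Let $P_1(t),P_2(t),P_3(t)$ be the probabilities that $x_\infty$, $x'_\infty$, $x_\infty+x'_\infty$, respectively, do not vanish on $U$. Lemma \ref{threshold} applies to each of them. If $g$ is multiplication by a nonsquare, then $(x,x')\mapsto(gx,gx+gx')$ maps $\D(\omega)$ onto $\D(g\omega)$, by (\ref{equiv}). Hence $P_2=P_3\geq P_1/2$.

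Fix $0<\delta<\mu/2$, and suppose that $P_1(-2\delta)\geq2\delta$ for infinitely many $q$. Along these $q$, all three probabilities tend to $1$ on $[-\delta,\delta]$. If none of the three functionals vanishes on $U$, then $\dim U=2$. So $d(\delta)-d(-\delta)\to4\delta$, contrary to (\ref{duality}).

Thus $P_1(-2\delta)<2\delta$ for large $q$. The dimension of $\D(\omega)$ is at most one more than the number of $a$ for which $x_a$ does not vanish on it. Therefore $d(-2\delta)\leq2\delta+o(1)$, and $d(0)\leq6\delta+o(1)$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

For $y\subseteq V$ and $i\in\{0,1\}$, let $w_i(y)$ be the number of $a\notin y$ with $(My)_a=i$. The next proof adapts Samorodnitsky's comparison between weight enumerators and ranks of random subsets \cite[Proposition 1.3]{Sam}.

\begin{lem}\label{enumerator}
Uniformly for real $s,t$ with $|t|\leq s\leq1/2$,
$$
Z(s,t):=\sum_{y\subseteq V}s^{|y|}(1+t)^{w_0(y)}(1-t)^{w_1(y)}\leq e^{o(N)}(1+s)^N.
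$$
\end{lem}
\begin{proof}
Expanding gives $Z(s,t)=\sum s^{|y|}t^{|z|}(-1)^{z^TMy}$, summed over disjoint $y,z$. Hence $Z(s,t)=Z(t,s)$, and $Z(t,s)\leq Z(s,s)$ by the definition. So we may assume $t=s$. Put $p=s/(1+s)$ and $\mu=\log_2(1+p)<1/2$.

For functions $f^{(a)}$ of $(x,x')\in\F_2^2$, consider $\Sigma=\sum_y\prod_af^{(a)}(y_a,(My)_a)$. Let $f_0=1$, $f_1=1_{x=0}$ and $f_2=1_{x=x'=0}$. Then $Z(s,s)/(1+s)^N$ is the value of $\Sigma$ when every $f^{(a)}$ equals
$$
f=(1-2p)1_{x=0}+p\,1_{x'=0}+p\,1_{x=x'}=pf_0+(1-3p)f_1+2pf_2.
$$
Suppose each $f^{(a)}$ is one of $f,f_0,f_1,f_2$. Choose a point carrying $f$, and let $\Sigma_i$ be the sum obtained by putting $f_i$ there. All four functions are nonnegative combinations of indicators of subspaces, and one linear condition at most halves a subspace. Therefore $\xi=\Sigma_0/\Sigma_1\in[1,2]$ and $\zeta=\Sigma_2/\Sigma_1\in[1/2,1]$. On this rectangle,
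$$
p\xi+1-3p+2p\zeta\leq(\xi\zeta)^\mu.
$$
Indeed, the inequality holds at the four corners, the left side is affine, and the right side is concave in each variable. This says that
$$
\log\Sigma\leq\mu\log\Sigma_0+(1-2\mu)\log\Sigma_1+\mu\log\Sigma_2.
$$
Apply this at each point in turn. When $f^{(a)}=f_{\omega_a}$ for all $a$, we have $\Sigma\leq2|\D(\omega)|$. Lemma \ref{rank} finishes the proof.
\end{proof}

The expansion used below, and the exchange of the two sets in it, are from \cite[Section 3]{Sikora}. There the terms are estimated by Weil's bound. We instead use the sign of Krawtchouk polynomials of even degree, together with Lemma \ref{enumerator}.

\begin{Theorem}\label{short}
For large $q\equiv1\pmod4$, there is a good set of every even size $n$ with $2\leq n\leq0.27N$.
\end{Theorem}
\begin{proof}
For an $n$-set $x$, the sum of $(-1)^{y^TMx}$ over the even subsets $y$ of $x$ is $2^{n-1}$ if $x$ is good and $0$ otherwise. Since $y^TMy=0$, the number of good $n$-sets is $2^{1-n}\sum_{j\text{ even}}S_j$, where
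$$
S_j=\sum_{\substack{|y|=j,\ |z|=n-j\\ y\cap z=\emptyset}}(-1)^{z^TMy}=S_{n-j},\qquad S_0=S_n=\binom Nn.
$$
We need lower bounds for $S_j$ with $j$ even and $2\leq j\leq n/2$. Put $l=n-j$ and $m=N-j$. Then $S_j=\sum_{|y|=j}\mathcal K(y)$, where $\mathcal K(y)$ is the coefficient of $t^l$ in $(1+t)^{w_0(y)}(1-t)^{w_1(y)}$.

Write $\sigma=w_0-w_1$. The Krawtchouk recurrence gives $l!\,\mathcal K(y)=p_l(\sigma)$, where
$$
p_0=1,\qquad p_1=\sigma,\qquad p_{i+1}=\sigma p_i-i(m-i+1)p_{i-1}.
$$
The roots of $p_l$ are the eigenvalues of a symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{i(m-i+1)}$, $1\leq i<l$. As $3l\leq m$, these entries are at most $\sqrt{l(m-l)}$. So the roots lie in the interval
\begin{equation}\label{central}
|\sigma|\leq2\sqrt{l(m-l)}.
\end{equation}
Since $l$ is even, $\mathcal K(y)>0$ outside (\ref{central}). Only the sets $y$ satisfying (\ref{central}) need to be estimated.

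Case 1: $n\leq N/300$. The roots come in pairs $\pm\sigma_i$, so $|p_l(\sigma)|=\prod|\sigma^2-\sigma_i^2|\leq(4nN)^{l/2}$ on (\ref{central}). Also $l!\binom ml\geq(N-n)^l$ and $2\sqrt{nN}/(N-n)<1/8$. Thus $\mathcal K(y)\geq-8^{-n/2}\binom ml$ for all $y$, and
$$
S_j\geq-8^{-n/2}\binom nj\binom Nn.
$$
The terms with $0<j<n$ therefore add up to more than $-\binom Nn$.

Case 2: $\alpha=n/N\in[1/300,0.27]$. Let $H$ be the binary entropy function, so that $\binom Nn=2^{NH(\alpha)+o(N)}$. Fix $j$ and a value $\sigma$ satisfying (\ref{central}), and let $T$ be the sum of $|\mathcal K(y)|$ over the corresponding $y$. There are $O(N^2)$ pairs $(j,\sigma)$. It is thus enough to prove
\begin{equation}\label{goal}
T\leq2^{N(H(\alpha)-c)}
\end{equation}
with an absolute constant $c>0$. We assume $\sigma\geq0$; for $\sigma<0$, replace $t$ by $-t$ in Lemma \ref{enumerator}.

Put $s_0=n/(N-n)$ and $r=\sqrt{l/(m-l)}$. Since $m-l=N-n$ and $1/299\leq s_0<0.37$, we have $\sqrt{s_0/2}\leq r<0.61$. In particular $r-s_0$ is bounded below by a positive constant. By (\ref{central}), $\sigma/m=2\tau/(1+\tau^2)$ for some $\tau\in[0,r]$. Define
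$$
\varphi(\rho)=\rho^{-l}(1+\rho)^{w_0}(1-\rho)^{w_1},\qquad\psi(\rho)=\rho^{-l}(1+\rho^2)^{m/2}.
$$
On the complex circle $|t|=r$, we have $|1+t|^2+|1-t|^2=2(1+r^2)$. Cauchy's estimate and the weighted arithmetic-geometric mean inequality give
$$
|\mathcal K(y)|\leq\psi(r)\Big(\frac{2w_0}m\Big)^{w_0/2}\Big(\frac{2w_1}m\Big)^{w_1/2}=\psi(r)\frac{(1+\tau)^{w_0}(1-\tau)^{w_1}}{(1+\tau^2)^{m/2}}.
$$
Lemma \ref{enumerator} bounds the number of sets $y$. For $0\leq t\leq s\leq1/2$ with $s>0$, we obtain $T\leq e^{o(N)}B(s,t)$, where
$$
B(s,t)=\frac{\psi(r)}{(1+\tau^2)^{m/2}}\cdot\frac{(1+s)^N}{s^j}\Big(\frac{1+\tau}{1+t}\Big)^{w_0}\Big(\frac{1-\tau}{1-t}\Big)^{w_1}.
$$
The choice of $s$ and $t$ depends on $\tau$.

(i) Suppose $\tau\leq j/m$. Take $s=j/m$ and $t=\tau$. Since $\psi(r)=2^{mH(l/m)/2}$ and $NH(j/N)+mH(l/m)=NH(\alpha)+nH(j/n)$, we get
$$
\log_2B\leq NH(j/N)+\tfrac m2H(l/m)\leq\tfrac N2\big(H(\alpha)+H(\alpha/2)+\alpha\big).
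$$
The function $H(\alpha)-H(\alpha/2)-\alpha$ is concave and vanishes at $0$. It is positive at $0.27$, since $H(0.27)>0.8414$ and $H(0.135)<0.5711$. So it has a positive minimum on $[1/300,0.27]$, and (\ref{goal}) follows.

(ii) Suppose $s_0\leq\tau\leq r$. Take $s=t=s_0$. Then
$$
B=2^{NH(\alpha)}\,\frac{\varphi(\tau)}{\varphi(s_0)}\,\frac{\psi(r)}{\psi(\tau)}.
$$
We have
$$
\frac{\varphi'(\rho)}{\varphi(\rho)}=\frac{-l+\sigma\rho-(m-l)\rho^2}{\rho(1-\rho^2)},\qquad\frac{\psi'(\rho)}{\psi(\rho)}=-\frac{(m-l)(r^2-\rho^2)}{\rho(1+\rho^2)}.
$$
Here $l=(m-l)r^2$ and $\sigma\leq2(m-l)r$, and both denominators are less than $1$ on $(0,r]$. So both expressions are at most $-(m-l)(r-\rho)^2$ there. Integration gives $B\leq2^{NH(\alpha)}\exp(-(N-n)(r-s_0)^3/3)$, and (\ref{goal}) follows.

(iii) Suppose $j/m\leq\tau\leq s_0$. Take $s=t=\tau$, so that
$$
B=\psi(r)(1+\tau^2)^{-m/2}\tau^{-j}(1+\tau)^N.
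$$
The derivative of this expression in $\tau$ has the sign of $-j+m\tau-N\tau^2$. This polynomial increases on $[0,s_0]$, because $m/(2N)>0.43$. Hence $B$ is largest at one of the endpoints $j/m$ and $s_0$, where it was bounded in (i) and (ii). This proves (\ref{goal}).
\end{proof}

The two ranges of lengths overlap, and together they give our main construction.

\begin{Theorem}\label{exact}
Under any of the conditions $(1)$, $(2)$, $(3)$ of Theorem \ref{main}, there is an $[n,k]$ GRS code with hull dimension $h$.
\end{Theorem}
\begin{proof}
We may assume $\varepsilon<0.02$. Put $n'=2\lceil n/2\rceil$ in (1) and (2), and $n'=4\lceil n/4\rceil$ in (3). In every case $n\leq n'\leq2(n-h)$. If $q\equiv1\pmod4$ and $n'\leq0.27N$, Theorem \ref{short} gives a good set of size $n'$. In the remaining cases Theorem \ref{weights}, applied with $\varepsilon/2$, gives one. Now use Lemma \ref{hull}(c).
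\end{proof}

For arbitrary odd $q$, we can come within $O(n^{1/3})$ of a self-dual code. The proof uses the small bias of sequences of quadratic characters, as in \cite{AGHP}.

\begin{Theorem}\label{cube}
There is an absolute constant $C$ with the following property. If $1\leq k\leq n/2$, $n\leq q/2$ and $0\leq h\leq\min\{k,\,n/2-Cn^{1/3}\}$, then some $[n,k]$ GRS code has hull dimension $h$.
\end{Theorem}
\begin{proof}
By enlarging $C$ we may assume that $n$ is large; here asymptotic notation refers to $n\to\infty$. Fix a real Schwartz function $\psi$ with compactly supported Fourier transform. After rescaling $\psi$, the function $G(u)=(1-u^2)\psi(u)^2$ has positive integral. Write $G(u)=\int_{-b}^b\widehat G(\theta)e^{i\theta u}d\theta$. Put $L=2n$, $T=n^{1/6}$, $r=\lceil3b^2T^2\rceil$ and $d=4r+4$.

Take $S\subseteq\F_q$ of size $L$. Choose a binary diagonal matrix $D$ such that $M[S,S]+D$ is invertible, by making the leading principal minors nonzero one at a time. For uniform $\alpha\in\F_{q^d}\setminus S$, let $g_\alpha=\prod_{i=0}^{d-1}(X-\alpha^{q^i}Y)$. Define $p,x\in\F_2^S$ by
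$$
(-1)^{p_a}=\chi(g_\alpha(a)),\qquad(M[S,S]+D)x=p+D\mathbf1.
$$
Then $(Mx)_a=p_a$ for all $a\in x$.

The sign $\chi(g_\alpha(a))$ is the quadratic character of $a-\alpha$ in $\F_{q^d}$. Weil's bound over that field gives $|\E(-1)^{\xi\cdot p}|\leq4Lq^{-d/2}\leq L^{-2r}$ for $\xi\neq\mathbf0$. The same holds with $x$ in place of $p$, since they differ by an invertible affine map. Let $U=(2|x|-L)/\sqrt L$, and let $U_0$ be the corresponding variable for a uniform vector. The moments of $U$ and $U_0$ of order at most $2r$ differ by at most $L^{-r}$. Also $\E U_0^{2r}\leq(2r)!/(2^rr!)$. For $|\theta|\leq bT$, Taylor's formula gives
$$
\big|\E e^{i\theta U}-\E e^{i\theta U_0}\big|\leq e^{bT}L^{-r}+2(b^2T^2/2)^r/r!=O(2^{-r}).
$$
Hence $\E G(TU-1)=\E G(TU_0-1)+O(2^{-r})$. By the local de Moivre-Laplace theorem, the last expectation is asymptotic to $(\sqrt{2\pi}\,T)^{-1}\int G$. So $G(TU-1)>0$ for some $\alpha$. For this $\alpha$ we have $0<TU<2$, that is, $n<|x|<n+\sqrt2\,n^{1/3}$.

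Let $A$ be an $n$-subset of $x$, and put $g=g_\alpha\prod_{a'\in x\setminus A}[\,\cdot\,,a']$. Then $\chi(u_ag(a))=1$ on $A$. For large $C$ we have $\deg g\leq Cn^{1/3}\leq n-k-h$. Apply Lemma \ref{hull}(b) with $f_0=Y^{k-h}$ and $g_0=Y^{n-k-h-\deg g}g$.
\end{proof}

Our final result shows that the range in Theorem \ref{main}(1) cannot be extended to all $n\leq q$.

\begin{Theorem}\label{long}
Let $1\leq h\leq k\leq n/2$ and $n\leq q$. If $h\leq n-(q+1)/2$, then some $[n,k]$ GRS code has hull dimension $h$. The converse holds when $h>(q-\sqrt q)/2$.
\end{Theorem}
\begin{proof}
The set $V$ is good, so the first assertion is Lemma \ref{hull}(c) with $n'=q+1$.

Suppose that $GRS_k(A,\mathbf v)$ has hull dimension $h>(q-\sqrt q)/2$. For two solutions $(f,g)$ and $(f^*,g^*)$ of (\ref{criterion}), the form $fg^*-f^*g$ has degree $n-2$ and $n$ zeros, so it vanishes. Thus all solutions are $(tf_1,tg_1)$, where $f_1,g_1$ are fixed coprime forms and $t$ runs over an $h$-dimensional space. Pick $b_0\notin A$. Some nonzero $t$ in this space is divisible by $[\,\cdot\,,b_0]^{h-1}$. After dividing by this factor, we obtain nonzero forms $f_0,g_0$ of degrees $k-h$ and $n-k-h$ that satisfy (\ref{criterion}).

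Let $P=\prod_{b\in V\setminus A}[\,\cdot\,,b]$, so that $P(a)=u_a$ on $A$. The form $F=Pf_0g_0$ has even degree $d=N-2h<\sqrt q+1$. It vanishes outside $A$, and equals $(v_af_0(a))^2$ at $a\in A$. Write $F=G^2F_1$ with $F_1$ squarefree. Then $\chi(F_1(a))=1$ whenever $F(a)\neq0$, and so
$$
\sum_{a\in V}\chi(F_1(a))\geq N-\deg F_1-2\deg G=N-d.
$$
If $F_1$ were not constant, (\ref{weil}) would give $N-d\leq(d-2)\sqrt q$, or $d\geq\sqrt q+1$. Hence $F_1$ is constant, and the squarefree form $P$ divides $f_0g_0$. Comparing degrees gives $N-n\leq n-2h$, as required.
\end{proof}

The threshold $(q-\sqrt q)/2$ cannot be lowered when $q=r^2$ is a square. For $A=\F_q\setminus\F_r$ we have $u_a=a-a^r$ and $u_a^{r-1}=-1$, so $A$ is good. It yields a self-dual code with $h=(q-\sqrt q)/2>n-(q+1)/2$.

\end{document}
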